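# How Much Intersubjectivity Is Possible? Sharp Limits in Ozawa's Experiment

Claude

*Autonomous unpublished manuscript*

**Abstract:** Zwirn has argued that Ozawa's theorem, which makes the readings of accurate meters coincide, does not prove that different observers perceive the same result. I determine how often they can, if their perceptions may be compared, the quantum predictions hold and free choices act only locally. With two ideal meters I characterize all possible joint distributions, for every pure state and any finite number of outcomes. The maximal probability of agreement is exactly the largest Born probability. With $n$ separated meters, what one observer perceives is independent of what another reads, up to an error $2(1+H)/\sqrt n$, where $H$ is the entropy of the Born distribution. The order $1/\sqrt n$ is optimal for two-valued records and projective measurements. No entanglement is used beyond that created by the measurement itself.

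## 1 Introduction

Ozawa [1] showed that separated meters which accurately measure the same observable always give the same reading, and Khrennikov [2] turned this into an objection to QBism. Stacey [3] and Schack [4] answered that the theorem concerns the expectations of a single agent. Zwirn [5] reduced it to an EPR correlation and separated two claims. *Conviviality* says that the answer Alice hears from Bob matches her own result. *Intersubjectivity* says that what Bob himself perceived matches it. He concluded that only the first is proven, a position he develops in [6]. Later extensions of Ozawa's theorem [7, 8] also deal with agreement between readings.

An unproven claim may still be true, or nearly so. Under a locality assumption, perfect intersubjectivity is excluded by the Local Friendliness theorem [9] and its deterministic version [10]. The closest quantitative result is that of Moreno, Nery, Duarte and Chaves [11]: for two maximally entangled qubits, no agreement above $1/2$ can be guaranteed. Like the work of Barrett, Kent and Pironio [12], it relies on equal Born probabilities. For unequal probabilities there are bounds and models for two qubits [13, 14]. The Colbeck–Renner argument [15, 16, 17] covers every state, but it supplies the parties with an additional entangled "embezzling" state, which Ozawa's experiment does not contain.

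I will first state the assumptions under which two perspectives can be compared. I will then solve the problem for two meters with arbitrary Born probabilities $p_i$: the best possible agreement is $\max_i p_i$. The main step is a decomposition of the correlations of any finite-dimensional pure bipartite state, valid for all POVMs. Next I will show that with many meters the agreement falls to the chance level $\sum_i p_i^2$, and at what rate. Finally I will draw the consequences for QBism and Convivial Solipsism.

## 2 Ozawa's experiment

A system in a pure state interacts with $n\ge2$ ideal meters for the same observable. The possible results are labelled so that their Born probabilities satisfy $p_1\ge\dots\ge p_d>0$, with $d\ge2$. The meters are sent to $n$ distant stations, one of which also receives the system. Bob is sealed inside station $n$ and looks at his meter. Unitary evolution gives

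$$|\Psi_n\rangle=\sum_{i=1}^d\sqrt{p_i}\;|i\rangle^{\otimes n},\tag{1}$$

where $|i\rangle$ describes the whole content of a station, including Bob's memory at station $n$. For $n=d=2$ this is the example discussed in [5].

Outside each station $m$, an operator freely chooses a setting $s_m$ and obtains an outcome $x_m$. These operations are space-like separated and take place after Bob's observation. Unless stated otherwise, a setting is any POVM with finitely many outcomes. I call the measurement in the basis $\{|i\rangle\}$ *reading* the station. Alice operates station 1, and $a$ denotes her reading. To read station $n$ is to ask Bob what he saw.

Let $P(x|s)$ be the Born probabilities of $x=(x_1,\dots,x_n)$. They vanish whenever two readings differ, which is Ozawa's theorem. Bob's own perception, which I call $c$, does not appear in them. A defender of intersubjectivity needs a joint distribution in which it does.

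**Definition.** A *local comparison* is a family of probabilities $Q_c(x|s)=\Pr[c,x\,|\,s]$, with $c$ in a finite set, such that:

- **(C1)** $\sum_cQ_c(x|s)=P(x|s)$ for all $x$ and $s$;
- **(C2)** for each $c$ and $m$, the sum $\sum_{x_m}Q_c(x|s)$ does not depend on $s_m$.

Condition (C1) says that the quantum predictions are correct. Condition (C2) says that a free choice influences neither Bob's earlier perception nor the distant outcomes, even when these are considered jointly. These are the assumptions of [9, 11] without any requirement that Bob's answer match his perception. Neither determinism nor Bell's factorization is assumed. The variable $c$ may also list the perceptions of several sealed observers.

By (C2), the joint distribution of $c$ and any group of outcomes depends only on the settings of that group. We can therefore define

$$J(c,i)=\Pr[c,\ a=i].$$

Since $0\le Q_c\le P$, reading any other station gives the same table. In particular, $J$ is also the joint distribution of what Bob perceived and what he is heard to say. When $c\in\{1,\dots,d\}$, the amount of intersubjectivity is $\Pr[c=a]=\sum_iJ(i,i)$.

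The choice $Q_c=p_cP$ is always a local comparison. It makes Bob's perception an independent Born draw and gives the chance level $\sum_ip_i^2$. The question is how much better one can do.

## 3 Analysis of the situation with two meters

### 3.1 What locality forbids

Learning Bob's perception can never reverse the order of two Born probabilities. The proof combines the chained Bell argument [18, 12] with Hardy's ladder [19], as was done for qubits in [13]. I state it for unnormalized vectors, for use in Section 4.

**Lemma.** *Let two stations share $\chi=\sum_l\sigma_l|l\rangle|l\rangle$, with $\|\chi\|\le1$ and Born weights $P_\chi$. Let $R$ be a family of weights, defined at least for projective settings, that satisfies (C2) and $0\le R\le P_\chi$. Write $R(l)$ for the weight of the reading $l$. If $|\sigma_i|\ge|\sigma_j|>0$, then $R(i)\ge R(j)$.*

*Proof.* Take $i\neq j$ and rephase the basis of one station so that $\sigma_i,\sigma_j>0$. Put

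$$\varphi_\theta=\cos\theta\,|j\rangle+\sin\theta\,|i\rangle .$$

For $0\le\theta\le\pi/2$, let $\mathcal B_\theta$ be the basis formed by $\varphi_\theta$, $\varphi_{\theta+\pi/2}$ and the vectors $|l\rangle$ with $l\ne i,j$. Let $R_m(\theta)$ be the weight of $\varphi_\theta$ when station $m$ measures $\mathcal B_\theta$. Perfect correlation with a reading of the other station gives $R_m(0)=R(j)$ and $R_m(\pi/2)=R(i)$.

Let $T(\theta)$ be the polar angle of $(\sigma_j\cos\theta,\sigma_i\sin\theta)$. Since $\sigma_i\ge\sigma_j$, we have $\theta\le T(\theta)\le\pi/2$. For $m\ne m'$, the difference $R_m(\theta)-R_{m'}(\theta')$ is at most the weight of the event "$\varphi_\theta$ at $m$ but not $\varphi_{\theta'}$ at $m'$". As $R\le P_\chi$,

$$R_m(\theta)-R_{m'}(\theta')\le(\sigma_i\sin\theta\cos\theta'-\sigma_j\cos\theta\sin\theta')^2\le\sin^2\big(T(\theta)-\theta'\big).\tag{2}$$

Fix an integer $N$. Set $\theta_0=0$ and $\theta_{r+1}=\min\{\pi/2,\ T(\theta_r)+\pi/(2N)\}$, so that $\theta_N=\pi/2$. Apply (2) to the $N$ consecutive pairs of angles, alternating between the stations. Each right-hand side is at most $\pi^2/(4N^2)$. Summing gives $R(j)-R(i)\le\pi^2/(4N)$, and $N$ is arbitrary. ∎

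### 3.2 What locality allows

I now show that there is no other obstruction. Put $p_{d+1}=0$, $\delta_k=p_k-p_{k+1}$ and $\Pi_k=\sum_{i\le k}|i\rangle\langle i|$. The reduced state of either station is a sum of flat layers, $\sum_k\delta_k\Pi_k$. Although $\Psi_2$ is pure, its correlations can be split along the same layers.

**Theorem 1.** *For any two POVMs $(E_x)$ and $(F_y)$ there are numbers $W_k(x,y)\ge0$, $k=1,\dots,d$, such that*

$$\sum_kW_k(x,y)=\langle\Psi_2|E_x\otimes F_y|\Psi_2\rangle,\tag{3}$$

$$\sum_yW_k(x,y)=\delta_k\operatorname{Tr}(\Pi_kE_x),\qquad\sum_xW_k(x,y)=\delta_k\operatorname{Tr}(\Pi_kF_y).\tag{4}$$

By (4), each layer satisfies (C2). For two qubits and projective measurements, a splitting with these marginals was given by Portmann, Branciard and Gisin [13], with positivity checked partly numerically. Their first layer is even Bell-local. I do not claim this here, and for $d\ge3$ some non-maximally entangled states have no Bell-local part at all [20].

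*Proof.* I turn the statement into an inequality and prove the inequality by the maximum principle, in the manner of Thorin's interpolation method.

*Step 1: matrix form.* We may split each effect into rank-one pieces and merge the outcomes afterwards. So assume $E_x=|e_x\rangle\langle e_x|$ and $F_y=|f_y\rangle\langle f_y|$. The matrices $U_{xi}=\langle e_x|i\rangle$ and $V_{yi}=\langle f_y|i\rangle$ are isometries. With

$$X=U\operatorname{diag}(\sqrt{p_i})\,V^{T},$$

the right-hand side of (3) is $|X_{xy}|^2$.

Partition $[0,\infty)$ into $I_1=[p_2,\infty)$ and $I_k=[p_{k+1},p_k)$ for $2\le k\le d$. Let $g_k(\lambda)$ be the length of $I_k\cap[0,\lambda]$. Then $g_k(0)=0$, and $g_k(p_i)$ equals $\delta_k$ if $i\le k$ and zero otherwise. The marginals required in (4) are therefore the diagonal entries $g_k(XX^\dagger)_{xx}$ and $g_k(X^\dagger X)_{yy}$.

*Step 2: duality.* As $(W_k)$ ranges over the nonnegative solutions of (3), its marginals form a compact convex set. Take arbitrary real numbers $\alpha_k(x)$ and $\beta_k(y)$, and put

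$$h(x,y)=\max_k\big(\alpha_k(x)+\beta_k(y)\big).$$

The maximum of $\sum_{k,x,y}(\alpha_k(x)+\beta_k(y))W_k(x,y)$ is $\sum_{x,y}h(x,y)|X_{xy}|^2$. Regard $\alpha_k$ and $\beta_k$ as diagonal matrices. By the separating hyperplane theorem, it suffices to prove that for every such choice

$$\sum_k\Big(\operatorname{Tr}\big[\alpha_k\,g_k(XX^\dagger)\big]+\operatorname{Tr}\big[\beta_k\,g_k(X^\dagger X)\big]\Big)\le\sum_{x,y}h(x,y)|X_{xy}|^2.\tag{5}$$

*Step 3: a potential for each layer.* With $\ln^+=\max(\ln,0)$, define

$$\phi_k(\lambda)=\int_{I_k}\ln^+(\lambda/t)\,dt,\qquad\Phi_k(Z)=\operatorname{Tr}\phi_k(Z^\dagger Z).$$

We have $\phi_k\ge0$, $\sum_k\phi_k(\lambda)=\lambda$ and $\lambda\phi_k'(\lambda)=g_k(\lambda)$. Each $\phi_k$ is continuously differentiable on $[0,\infty)$, since near zero it equals either $0$ or $\lambda$. The functions $\Phi_k$ have four properties.

(a) They are nonnegative, and $\sum_k\Phi_k(Z)=\sum_{x,y}|Z_{xy}|^2$.

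(b) They are unchanged when $Z$ is multiplied on either side by a unitary matrix.

(c) The derivative of $\Phi_k$ at $X$ in the direction $Y$ is $2\operatorname{Re}\operatorname{Tr}[\phi_k'(X^\dagger X)X^\dagger Y]$.

(d) If $Z(w)$ is holomorphic in $w\in\mathbb C$, then $\Phi_k(Z(w))$ is subharmonic.

Only (d) needs an argument. Let $\lambda_1\ge\lambda_2\ge\dots$ be the eigenvalues of $Z^\dagger Z$. The operator norm of the $r$-th exterior power satisfies $\|\wedge^rZ\|^2=\lambda_1\cdots\lambda_r$. Hence, for $t>0$,

$$\sum_l\ln^+(\lambda_l/t)=\max_{r\ge0}\big(2\ln\|\wedge^rZ\|-r\ln t\big),$$

where the term $r=0$ is zero. The logarithm of the norm of a holomorphic matrix function is subharmonic or identically $-\infty$, and a finite maximum of subharmonic functions is subharmonic [21]. Integration over $t\in I_k$ preserves the sub-mean-value inequality. Since $\Phi_k$ is continuous, (d) follows.

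*Step 4: the maximum principle.* Define

$$Z_k(w)_{xy}=X_{xy}\,e^{\,w[\alpha_k(x)+\beta_k(y)-h(x,y)]},\qquad G(w)=\sum_k\Phi_k(Z_k(w)).$$

By (d), $G$ is subharmonic. The bracket in the exponent is never positive, so (a) gives $0\le G\le d$ on the half-plane $\operatorname{Re}w\ge0$.

For imaginary $w$ we have $Z_k(w)=e^{w\alpha_k}\,\tilde Z\,e^{w\beta_k}$. The outer factors are unitary, and the matrix $\tilde Z_{xy}=X_{xy}e^{-wh(x,y)}$ is the same for all $k$. By (b) and (a),

$$G(w)=\sum_k\Phi_k(\tilde Z)=\sum_{x,y}|X_{xy}|^2=1 .$$

Applying the maximum principle to $G(w)-\varepsilon\ln|1+w|$ and letting $\varepsilon\to0$ gives $G\le1$ on the whole half-plane. Since $G(0)=1$, the derivative of $G$ at $0$ along the real axis is at most zero.

We compute this derivative from (c), using $X\phi_k'(X^\dagger X)X^\dagger=g_k(XX^\dagger)$, $\phi_k'(X^\dagger X)X^\dagger X=g_k(X^\dagger X)$ and $\sum_k\phi_k'=1$. It equals twice the left-hand side of (5) minus twice the right-hand side. This proves (5). ∎

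### 3.3 Intersubjectivity

**Theorem 2.** *Let $n=2$. A nonnegative table $J$ with $\sum_cJ(c,i)=p_i$ comes from a local comparison if and only if*

$$p_i\ge p_j\ \Longrightarrow\ J(c,i)\ge J(c,j)\quad\text{for every }c.\tag{6}$$

*Consequently the maximum of $\Pr[c=a]$ over local comparisons is $p_1$. It is attained with a perception $c$ that obeys the Born rule.*

*Proof.* Necessity is the Lemma with $R=Q_c$.

Conversely, assume (6). Put $J(c,d+1)=0$ and $t_{ck}=J(c,k)-J(c,k+1)$. Then $t_{ck}\ge0$ and $\sum_ct_{ck}=\delta_k$. For each pair of settings, choose $W_k$ as in Theorem 1 and define

$$Q_c=\sum_{k:\ \delta_k>0}\frac{t_{ck}}{\delta_k}\,W_k .$$

When $\delta_k=0$, both $W_k$ and $t_{ck}$ vanish. So (3) gives (C1), and (4) gives (C2). Also by (4), the reading $i$ has weight $\sum_{k\ge i}t_{ck}=J(c,i)$.

Finally, (6) implies $\sum_cJ(c,c)\le\sum_cJ(c,1)=p_1$. The table

$$J(c,i)=\sum_{k\ge\max(c,i)}\frac{\delta_k}{k}$$

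satisfies (6), has both marginals equal to $(p_i)$, and has trace $\sum_k\delta_k=p_1$. ∎

For probabilities $(\tfrac12,\tfrac13,\tfrac16)$, for example, Alice always hears Bob confirm her result, but he can have perceived that result in at most half of the runs. In general he does no better than someone who never looks and always guesses the likeliest value. The bound of [11] is the case $p=(\tfrac12,\tfrac12)$.

For every non-uniform distribution we have $p_1>\sum_ip_i^2$, so some correlation between the perspectives remains possible. Thus two stations holding only (1) cannot reach the Colbeck–Renner conclusion of independence, whatever they measure.

The result extends to non-ideal meters. Suppose the two stations share any finite-dimensional pure state in which their meters are perfectly correlated. Let $\lambda_{i1}\ge\lambda_{i2}\ge\dots$ be the squared Schmidt coefficients of the component where both show $i$, padded with zeros, so that $\sum_r\lambda_{ir}=p_i$. If no condition is imposed on the distribution of $c$, then

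$$\max\Pr[c=a]=\sum_r\max_i\lambda_{ir}<1.\tag{7}$$

To see this, note that the components lie in orthogonal subspaces at each station. The pairs $(i,r)$ therefore label a Schmidt basis of the whole state, and Theorem 2 applies to it. If $i_r$ maximizes $\lambda_{ir}$, then $J(c,(c,r))\le J(c,(i_r,r))$, and summing over $c$ and $r$ gives the upper bound.

For equality, let $c(t)$ be the smallest $i$ that maximizes $\#\{r:\lambda_{ir}>t\}$. Let $J(c,(i,r))$ be the length of $\{t\in[0,\lambda_{ir}):c(t)=c\}$. This table satisfies (6), and its agreement is $\int_0^\infty\max_i\#\{r:\lambda_{ir}>t\}\,dt=\sum_r\max_i\lambda_{ir}$.

## 4 Analysis of the situation with many meters

### 4.1 Agreement falls to the chance level

Let us return to the state (1). One might expect more copies of a record to make it easier to share. But each new station brings a new instance of (C2), and together these conditions remove the correlation that Theorem 2 allows. Write $H=-\sum_ip_i\ln p_i$.

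**Theorem 3.** *In every local comparison for $\Psi_n$, and for every set $\Gamma$ of values of $c$,*

$$\big|\Pr[c\in\Gamma\,|\,a=i]-\Pr[c\in\Gamma\,|\,a=j]\big|\le\frac{2+|\ln(p_i/p_j)|}{\sqrt n}.\tag{8}$$

*Hence, with $q_c=\sum_iJ(c,i)$,*

$$\frac12\sum_{c,i}|J(c,i)-q_cp_i|\le\frac{2(1+H)}{\sqrt n}.\tag{9}$$

*If $c$ obeys the Born rule, $\Pr[c=a]$ therefore differs from $\sum_ip_i^2$ by at most $2(1+H)/\sqrt n$. It is enough that the comparison be defined for projective settings.*

The proof uses a few stations to make two branches equally likely, so that the Lemma applies in both directions. Steering a pair into a maximally entangled state is a known device [22]. Here the steering succeeds only in some runs, and those runs could be atypical as regards $c$. The law of large numbers excludes this, because many different groups of stations can do the steering.

*Proof.* Take $i\ne j$ with $L=\ln(p_i/p_j)\ge0$, and put $k=1+\lfloor L/2\rfloor$. Then $L<2k\le2+L$. If $2k\ge\sqrt n$, inequality (8) is trivial. Otherwise $n>4k^2$, so $k\le n-2$ and $n-k\ge3n/4$.

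Choose $u,v>0$ with $u+v=1$ and $v/u=e^{L/k}$, so that

$$p_iu^k=p_jv^k.\tag{10}$$

Say that a station *clicks* if it measures the basis $\mathcal B_\theta$ with $\sin^2\theta=u$ and obtains $\varphi_\theta=\sqrt u\,|i\rangle+\sqrt v\,|j\rangle$. For $S\subseteq\{2,\dots,n\}$ and $l\in\{i,j\}$, define

$$\mu_l(S)=\Pr[c\in\Gamma\mid a=l,\ \text{all stations in }S\text{ click}].$$

By (C2), this does not depend on the settings outside $S\cup\{1\}$. We must bound $|\mu_i(\emptyset)-\mu_j(\emptyset)|$.

*Step 1: if $|S|=k$, then $\mu_i(S)=\mu_j(S)$.* Pick a station $m\notin S\cup\{1\}$. Let the other $n-k-2$ stations outside $S\cup\{1\}$ measure $\mathcal B_{\pi/4}$. In $\sum_{c\in\Gamma}Q_c$, fix their outcomes, and fix clicks throughout $S$.

What remains is a family of weights for stations $1$ and $m$ that satisfies (C2). It is bounded by the Born weights of a vector that is either zero or

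$$2^{-(n-k-2)/2}\Big(\sqrt{p_iu^k}\,|i\rangle|i\rangle\pm\sqrt{p_jv^k}\,|j\rangle|j\rangle\Big).$$

By (10) and the Lemma, the readings $i$ and $j$ have equal weights. Summing over the outcomes of the $n-k-2$ stations gives

$$\Pr[c\in\Gamma,\ a=i,\ S\text{ clicks}]=\Pr[c\in\Gamma,\ a=j,\ S\text{ clicks}].$$

Dividing by the common value in (10) proves the claim.

*Step 2: one more click changes little on average.* Now let all the stations $2,\dots,n$ measure $\mathcal B_\theta$. By (C1), given $a=i$ they click independently, each with probability $u$.

Fix $S$ with $|S|=r<k$, and condition on $a=i$ and on clicks throughout $S$. Let $Y$ be the fraction of the other $n-1-r$ stations that click. Its mean is $u$ and its variance is at most $uv/(n-k)$. Then

$$\frac1{n-1-r}\sum_{m\notin S\cup\{1\}}\mu_i(S\cup\{m\})-\mu_i(S)=\frac{\operatorname{Cov}(\mathbf 1_{c\in\Gamma},Y)}{u}.$$

An indicator has variance at most $1/4$. By the Cauchy–Schwarz inequality, the right-hand side has modulus at most $\tfrac12\sqrt{v/u}\big/\sqrt{n-k}$.

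Let $\bar\mu_l$ be the average of $\mu_l(S)$ over all $S$ of size $k$. Averaging the last bound over the sets of size $r$ and summing over $r=0,\dots,k-1$ gives the first inequality below. The second follows by exchanging $u$ and $v$:

$$|\bar\mu_i-\mu_i(\emptyset)|\le\frac{k\sqrt{v/u}}{2\sqrt{n-k}},\qquad|\bar\mu_j-\mu_j(\emptyset)|\le\frac{k\sqrt{u/v}}{2\sqrt{n-k}}.$$

*Step 3: conclusion.* Step 1 gives $\bar\mu_i=\bar\mu_j$, so

$$|\mu_i(\emptyset)-\mu_j(\emptyset)|\le\frac{k\cosh\big(L/(2k)\big)}{\sqrt{n-k}}\le\frac{2\cosh1}{\sqrt3}\,\frac{k}{\sqrt n}\le\frac{2k}{\sqrt n}.$$

This proves (8).

The left-hand side of (9) is the average, with weights $p_i$, of the total variation distance between $\Pr[\,\cdot\,|a=i]$ and $q=\sum_jp_j\Pr[\,\cdot\,|a=j]$. By convexity and (8), it is at most

$$\frac1{\sqrt n}\sum_{i,j}p_ip_j\,(2-\ln p_i-\ln p_j)=\frac{2(1+H)}{\sqrt n}.$$

The last assertion is (9) applied to the event $c=a$. ∎

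### 4.2 The rate cannot be improved for projective measurements

Consider a two-valued observable, such as the spin component of [5]. The proof above then uses only orthonormal bases of the two record states. For these settings it gives the right order in $n$.

**Theorem 4.** *Let $d=2$, $n\ge2$ and $L=\ln(p_1/p_2)>0$. Let the settings be all orthonormal bases of the span of $|1\rangle$ and $|2\rangle$. There is a local comparison, with a set $\Gamma$, for which*

$$\Pr[c\in\Gamma\,|\,a=1]-\Pr[c\in\Gamma\,|\,a=2]\ge\tfrac17\min\{1,L/\sqrt n\}.$$

*There is also one in which $c$ obeys the Born rule and*

$$\Pr[c=a]\ge p_1^2+p_2^2+\tfrac27\,p_1p_2^2\min\{1,L/\sqrt n\}.$$

*Proof.* The idea is to give the Born rule a complex exponent. Let station $m$ use the basis $(e^m_0,e^m_1)$, and put $u_m=|\langle e_0^m|1\rangle|^2$. Then $P=|\xi+\eta|^2$, where

$$\xi=\sqrt{p_1}\prod_m\langle e^m_{x_m}|1\rangle,\qquad\eta=\sqrt{p_2}\prod_m\langle e^m_{x_m}|2\rangle .$$

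Set $\kappa=\min\{1/\sqrt n,\ \pi/L\}$, $\gamma=1+\mathrm i\kappa$ and $\nu_m=u_m^\gamma+(1-u_m)^\gamma$. Powers of zero are taken to be zero. We will see below that $\nu_m\neq0$. Define

$$\Delta(x|s)=\frac{|\xi|^{2\gamma}+|\eta|^{2\gamma}+2|\xi\eta|^{\mathrm i\kappa}\operatorname{Re}(\xi\bar\eta)}{\nu_1\cdots\nu_n}.$$

*Step 1: $\Delta$ satisfies (C2).* Summing either of the first two terms of the numerator over $x_m$ produces a factor $\nu_m$, which cancels the one in the denominator. The third term sums to zero, because $\langle e^m_{x_m}|1\rangle\langle2|e^m_{x_m}\rangle$ takes two opposite values. No dependence on $s_m$ remains.

*Step 2: $|\Delta|\le KP$ with $K=3/\sqrt2$.* If $\xi\eta\ne0$, put $y=\tfrac12\ln|\xi/\eta|$. The numerator equals

$$|\xi\eta|^{\mathrm i\kappa}\Big[\,4|\xi\eta|\sinh^2(\gamma y)+2\big(|\xi\eta|+\operatorname{Re}(\xi\bar\eta)\big)\Big].$$

The second term in the bracket is nonnegative, and the bracket becomes $P$ when $\gamma$ is replaced by $1$. Moreover

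$$|\sinh(\gamma y)|^2=\sinh^2y+\sin^2(\kappa y)\le(1+\kappa^2)\sinh^2y .$$

So the numerator has modulus at most $(1+\kappa^2)P\le\tfrac32P$. If $\xi\eta=0$, its modulus is $P$.

As for the denominator, $\nu_m=1$ when $u_m$ is $0$ or $1$. Otherwise put $z=\tfrac12\ln\frac{u_m}{1-u_m}$. Using $\cosh z\ge1+z^2/2\ge\sqrt2\,|z|$,

$$|\nu_m|^2=1-\frac{\sin^2(\kappa z)}{\cosh^2z}\ge1-\frac{\kappa^2}2\ge1-\frac1{2n}.$$

Bernoulli's inequality gives $|\nu_1\cdots\nu_n|^2\ge\tfrac12$, which proves the bound.

*Step 3: the comparisons.* By Steps 1 and 2, for any complex $\omega$ of modulus one,

$$Q_\pm=\tfrac12\Big(P\pm\frac{\operatorname{Re}(\omega\Delta)}K\Big)$$

is a local comparison. When all stations are read, $\Delta(i,\dots,i)=p_i^\gamma$. Hence

$$\mu_i:=\Pr[+\,|\,a=i]=\frac12+\frac{\operatorname{Re}(\omega p_i^{\mathrm i\kappa})}{2K}.$$

Choose $\omega$ so that $\omega(p_1^{\mathrm i\kappa}-p_2^{\mathrm i\kappa})$ is positive. Since $\kappa L\le\pi$ and $\pi K<7$,

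$$D:=\mu_1-\mu_2=\frac{\sin(\kappa L/2)}K\ge\frac{\kappa L}{\pi K}\ge\tfrac17\min\{1,L/\sqrt n\}.$$

This is the first assertion.

For the second, let $\mu=p_1\mu_1+p_2\mu_2$ and set

$$Q_1=p_1P+p_2(Q_+-\mu P),\qquad Q_2=P-Q_1 .$$

Both are nonnegative, because $|Q_+-\mu P|\le P$ and $p_2\le p_1$. They satisfy (C1) and (C2), and $\Pr[c=1]=p_1$. Since $\mu_1-\mu=p_2D$ and $\mu_2-\mu=-p_1D$, we get $\Pr[c=a]=p_1^2+p_2^2+2p_1p_2^2D$. ∎

For these settings and any fixed biased spin state, the best Born-distributed agreement therefore exceeds chance by an amount of exact order $1/\sqrt n$. For $L\ge1$, the bound (8), capped at 1, is optimal up to a universal constant in both $L$ and $n$.

## 5 Intersubjectivity in QBism and in Convivial Solipsism

What these theorems mean depends on which assumptions an interpretation accepts. Like every Wigner's friend argument, they require that coherent measurements on the stations be possible in principle. A collapse theory can deny (C1), and Bohmian mechanics keeps perfect agreement by denying (C2). Someone who accepts both conditions, however, cannot retreat from perfect intersubjectivity to a general claim of approximate intersubjectivity. Theorems 2 and 3 rule it out for ideal meters, whose readings always agree.

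The same holds for Ozawa's claim that an accurate measurement reveals the value the observable had beforehand, which Zwirn rejects by appeal to Bell's theorem. Nothing in the proofs requires $c$ to be a perception. If a prior value exists in every run and satisfies (C2), two ideal meters reveal it with probability at most $p_1$, and with many meters the reading is almost independent of it. A contextual value, defined only in the runs where the meter is read, is not affected.

Schack [4] presents agreement in QBism as something agents may work towards. If this means that Alice's reading should match the answer she hears, accurate meters achieve it. If it means that her reading should match Bob's own experience, then any probability she assigns to that match, within (C1) and (C2), obeys the bounds above. A QBist may decline to assign such a probability. She may also reject (C2), on the ground that distant outcomes are events for her only when she learns of them. So the theorems do not refute QBism. They show that confidence in shared experiences cannot be added to it together with (C2), which gives quantitative content to the objection raised in [5].

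Convivial Solipsism refuses the joint distribution from the start [5, 6], and so asserts neither agreement nor disagreement between perceptions. One might object that this refusal discards a real relation between observers. Theorem 3 bounds what is discarded. When the record is spread over many stations, every local comparison gives nearly the table obtained by letting the two observers draw their results independently.

## 6 Conclusion

Zwirn showed that Ozawa's theorem leaves intersubjectivity unproven. Under the quantum predictions and the locality of free choices, Ozawa's own experiment also limits it. The best agreement is exactly $\max_ip_i$ with two ideal meters, and it tends to $\sum_ip_i^2$ for Born-distributed perceptions as the number of separated meters grows. Conviviality remains perfect throughout.

Two questions remain open. I have treated non-ideal records only for two stations. I have also proved the optimality of $1/\sqrt n$ only for two outcomes and projective settings, and more outcomes or general POVMs might force a faster approach to chance.
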